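\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Main Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rk}{\mathrm{R}_k}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of the $k$-reduced classification of string links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audoux, Meilhan and Yasuhara showed that three things carry the same information about a string link: its Milnor invariants with at most $k$ occurrences of each index, its action on the $k$-reduced free group, and its self $w_k$-concordance class. We give a short proof, valid for all welded string links. The main step brings an arbitrary diagram to sorted form by a single explicit concordance.
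\end{abstract}

\maketitle

\section*{Introduction}

Milnor \cite{Milnor1,Milnor2} attached to a link a number $\mu(I)$ for each sequence $I$ of component indices, by expanding the longitudes in the nilpotent quotients of the link group. For links these numbers are only residues, but for string links they are integers, as Habegger and Lin observed in \cite{HL}. Using an action on the reduced free group, Habegger and Lin also proved that the $\mu(I)$ without repeated index classify string links up to link-homotopy. This was carried over to welded string links in \cite{ABMW}.

Write $r(I)$ for the largest number of occurrences of an index in $I$. Audoux, Meilhan and Yasuhara \cite{AMY} extended these classifications from $r(I)=1$ to $r(I)\le k$. Our aim is to give a short proof of their theorem.

\begin{theo*}[\cite{AMY}]
Fix $k\ge1$. For classical or welded string links $L$ and $L'$ with $n$ components, the three conditions below are equivalent.
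\begin{enumerate}
\item $\mu_L(I)=\mu_{L'}(I)$ whenever $r(I)\le k$.
\item The automorphisms $\varphi^{(k)}_L$ and $\varphi^{(k)}_{L'}$ of $\Rk F_n$ are equal.
\item $L$ is self $w_k$-concordant to $L'$.
\end{enumerate}
\end{theo*}

In condition (2), $\Rk F_n$ is the largest quotient of the free group $F_n$ in which the normal closure of each generator is nilpotent of class at most $k$. The automorphism $\varphi^{(k)}_L$ conjugates the $i$th generator by the $i$th longitude of $L$.

Condition (3) allows two kinds of modification. One is welded concordance \cite{BC,Gaudreau}. The other is surgery along a $w$-tree \cite{MY} of degree at least $k$ attached to a single component. Such a surgery inserts an iterated commutator of self-crossings.
\medskip

The hard implication is (1)$\Rightarrow$(3). In \cite{AMY} it is first proved for \emph{sorted} diagrams, in which each strand meets all its overpasses before its underpasses. The general case is then reduced to that one by a theorem of Colombari \cite{Colombari}. The argument also requires an auxiliary relation, the $w^{(k+1)}$-equivalence, and a calculus of conjugated trees.

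We use none of these three tools. Let $\omega_i$ be the word spelled by the underpasses of the $i$th strand of a diagram. Let $v_i$ be a word in the initial arcs which equals $\omega_i$ in a suitable nilpotent quotient. We perform two modifications:
\[
\omega_i\quad\leadsto\quad \omega_i\,(\ov{\omega}_i v_i)\quad\leadsto\quad v_i .
\]
The first appends the word $\ov\omega_iv_i$ at the top of the strand. This is a self $w_k$-equivalence, because the appended word can be rewritten with \emph{all} the Wirtinger relations of the diagram, which stays untouched below it. The second is a concordance: saddles move the overpasses lying in the way onto small circles, the word $\omega_i\ov\omega_i$ cancels, and the circles die. The result is sorted and depends only on the $v_i$.

The other implications are shortened as well. The algebraic part needs no basic commutators. A single covering space argument gives both the structure of the $k$-reduced group of a string link and the concordance invariance of the action. Apart from elementary group theory, we quote only Magnus's theorem on the lower central series and the translation of welded moves and $w$-trees into Gauss diagrams.
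\medskip

Several ingredients have predecessors. Splitting off arrow endpoints by saddles in order to cancel them is how Gaudreau shows that long welded knots are slice \cite[Thm.~5]{Gaudreau}. Handling welded objects through words in their arcs is the point of view of cut-diagrams and welded graphs \cite{AMYcut,AMYgraph}. The last step of Lemma~\ref{lem:append} is the expansion-and-slide trick of \cite[\S3.2.3]{AMY}, and Proposition~\ref{prop:alg} reproves results of \cite[\S2.3]{AMY}.

Lemma~\ref{lem:colour} repackages the induction of Chen and Milnor \cite{Chen,Milnor2} in the language of colourings; compare \cite{Darne,Yasuhara}, and see \cite{Eisermann} for coverings of quandles. The concordance invariance that it yields is known \cite{Chrisman,AMYcut,AMYconc}. What we believe to be new is the one-step sorting of Proposition~\ref{prop:sort}. The results of \cite{AMY} on closed links are not discussed here.

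\section{Algebraic preliminaries}\label{sec:alg}

The integers $n,k\ge1$ are fixed throughout. As is usual in arrow calculus, we write
\[
\ov x=x^{-1},\qquad x^y=\ov y\,x\,y,\qquad [x,y]=x\,\ov y\,\ov x\,y .
\]
A \emph{linear commutator} is an expression $[x_1,\dots,x_q]=[x_1,[x_2,\dots,[x_{q-1},x_q]\cdots]]$, which means $x_1$ when $q=1$. The lower central series of a group $H$ is $H=\Gamma_1H\supset\Gamma_2H\supset\cdots$.

\subsection{Meridians and the lower central series}

Let $G$ be a group normally generated by given elements $\alpha_1,\dots,\alpha_n$. The conjugates of $\alpha_j$ are called \emph{$j$-meridians}. They generate a normal subgroup $N_j$. We set
\[
J(G)=\prod_{j=1}^n\Gamma_{k+1}N_j,\qquad J_i(G)=J(G)\cdot\Gamma_kN_i,\qquad \Rk G=G/J(G).
\]
This applies in particular to the free group $F_n$ on $\alpha_1,\dots,\alpha_n$.

\begin{lem}\label{lem:lcs}\leavevmode
\begin{enumerate}[\upshape(a)]
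\item If a set $S$ generates a group $H$, then $\Gamma_qH$ is the normal closure of the linear commutators of $q$ elements of $S$. In particular, $\Gamma_qN_j$ is generated by the linear commutators of $q$ $j$-meridians.
\item A linear commutator with $m\ge1$ entries in $N_j$ belongs to $\Gamma_mN_j$.
\item $\Gamma_{kn+1}G\subset J(G)$, so that $\Rk G$ is nilpotent.
\item The elements $\alpha_1,\dots,\alpha_n$ generate every nilpotent quotient of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Modulo this normal closure, the linear commutators of $q-1$ elements of $S$ are central. By induction, so is $\Gamma_{q-1}H$. The second claim follows because the set of $j$-meridians is closed under conjugation.

(b) The subgroups $\Gamma_mN_j$ are normal in $G$, and $[N_j,\Gamma_mN_j]=\Gamma_{m+1}N_j$.

(c) Apply (a) to the set of all meridians. Among $kn+1$ meridians, some $k+1$ have the same index, so (b) applies.

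(d) They generate its abelianization, which suffices in a nilpotent group.
\end{proof}

\subsection{The Magnus expansion}

Let $E\colon F_n\to\Z\langle\langle X_1,\dots,X_n\rangle\rangle$ be the multiplicative map to noncommutative power series given by $E(\alpha_j)=1+X_j$. We rely on the following classical result \cite{Magnus}, \cite[Ch.~5]{MKS}.

\begin{theo}[Magnus]\label{th:magnus}
An element $g\in F_n$ lies in $\Gamma_qF_n$ if and only if $E(g)-1$ has no term of degree less than $q$.
\end{theo}

If $E(x)=1+U$ and $E(y)=1+V$, then $E([x,y])=1+E(x\,\ov y\,\ov x)(VU-UV)E(\ov x)$. By induction, this formula gives two facts.
\begin{enumerate}
\item[(E1)] The degree $q$ part of $E([\alpha_{j_1},\dots,\alpha_{j_q}])$ is a linear combination of rearrangements of $X_{j_1}\cdots X_{j_q}$.
\item[(E2)] If $g\in\Gamma_mN_j$, then every monomial of $E(g)-1$ contains $X_j$ at least $m$ times. (For $m=1$, set $X_j=0$.)
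\end{enumerate}

Call a monomial $M$ \emph{admissible} if no variable occurs in it more than $k$ times, and \emph{$i$-admissible} if $MX_i$ is admissible. The series with no admissible term form an ideal $\mathfrak a$, and those with no $i$-admissible term form an ideal $\mathfrak a_i$. By (E2),
\begin{equation}\label{eq:EJ}
E\big(J(F_n)\big)\subset1+\mathfrak a\qquad\text{and}\qquad E\big(J_i(F_n)\big)\subset 1+\mathfrak a_i .
\end{equation}

\begin{prop}\label{prop:alg}
Let $g\in F_n$ have exponent sum zero in $\alpha_i$. The following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $g\in J_i(F_n)$;
\item $g$ commutes with $\alpha_i$ in $\Rk F_n$;
\item $E(g)\in1+\mathfrak a_i$.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b) holds because $[\alpha_i,\Gamma_kN_i]\subset\Gamma_{k+1}N_i$.

(b)$\Rightarrow$(c). By \eqref{eq:EJ}, we have $E(g)X_i-X_iE(g)\in\mathfrak a$. Let $M\ne1$ be $i$-admissible, and denote by $e(M)$ its coefficient in $E(g)$. Comparing the coefficients of $MX_i$ gives
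\[
e(M)=e(M'X_i)\ \text{ if } M=X_iM',\qquad e(M)=0\ \text{ if $M$ does not begin with $X_i$.}
\]
Moving the initial letters $X_i$ of $M$ to the end, one at a time, we find that $e(M)=0$ unless $M$ is a power of $X_i$. Powers of $X_i$ do not occur either, since setting the other variables to zero turns $E(g)$ into $(1+X_i)^0=1$.

(c)$\Rightarrow$(a). We show by induction on $q$ that (c) implies $g\in J_i(F_n)\,\Gamma_qF_n$. By Lemma~\ref{lem:lcs}(c), this is enough. By \eqref{eq:EJ}, we are free to multiply $g$ by elements of $J_i(F_n)$, so suppose that $g\in\Gamma_qF_n$.

Modulo $\Gamma_{q+1}F_n$, the element $g$ is a product of commutators $[\alpha_{j_1},\dots,\alpha_{j_q}]^{\pm1}$, and the order of the factors is irrelevant. Those for which $X_{j_1}\cdots X_{j_q}$ is not $i$-admissible lie in $J_i(F_n)$ by Lemma~\ref{lem:lcs}(b), so we may discard them. By (E1), the degree $q$ part of $E(g)$ now involves only $i$-admissible monomials. It therefore vanishes by (c), and Theorem~\ref{th:magnus} gives $g\in\Gamma_{q+1}F_n$.
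\end{proof}

\section{Milnor invariants and the action on $\Rk F_n$}\label{sec:action}

\subsection{Diagrams and concordances}

Virtual diagrams up to detour moves are the same as Gauss diagrams \cite{GPV}, and we work with the latter. A \emph{diagram} thus consists of $n$ oriented intervals, called \emph{strands}, possibly some oriented circles, and finitely many signed arrows with distinct endpoints on them. An arrow records a classical crossing: its \emph{tail} is the overpass and its \emph{head} is the underpass. A \emph{string link diagram} is one without circles.

The heads cut the diagram into \emph{arcs}. The \emph{label} of a head is the letter $b^\e$, where $b$ is the arc containing the tail and $\e$ is the sign of the arrow. A \emph{block} is a run of consecutive heads with no tail among them. It \emph{spells} the word formed by its labels.

Welded equivalence is generated by the following moves and their inverses.
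\begin{enumerate}
\item[(OC)] Exchange two adjacent tails.
\item[(R1)] Delete an arrow whose head and tail are adjacent.
\item[(R2)] Delete two arrows of opposite signs with adjacent heads and adjacent tails.
\item[(R3)] Given a head labelled $y$ leading from an arc $a$ to an arc $b$, replace \emph{another} head, labelled $b^\e$, by a block spelling $\ov y\,a^\e y$.
\end{enumerate}
In (R3), a tail slides from $b$ to $a$ across the given head, and two new tails appear next to the tail of the arrow labelled $y$. Up to (R2), this is the third Reidemeister move $y\,b^\e\leftrightarrow a^\e y$, or equivalently the Slide move. The list is therefore the one in \cite[Thm.~4.5]{MY}. The move (OC) changes neither arcs nor labels, and will be used without mention. For instance, (R2) deletes any block spelling $y\ov y$.

A \emph{birth} adds a circle with no arrow endpoint on it, and a \emph{death} removes one. A \emph{saddle} cuts the diagram at two points and reconnects the four ends in the other way that respects orientations. In the plane, any two points can be brought together for a saddle by a detour move. Along a sequence of moves, the strands and circles sweep out an abstract surface, the \emph{trace}.

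\begin{defi}[\cite{BC,Gaudreau}]
A \emph{welded concordance} between string link diagrams $D_0$ and $D_m$ is a sequence $D_0,\dots,D_m$ of diagrams, related by the welded moves, births, deaths and saddles, whose trace consists of $n$ discs, one for each strand.
\end{defi}

Equivalently, the trace has one connected component for each strand, and on each of them there are as many saddles as births and deaths together.

\subsection{Longitudes and Milnor invariants}

Let $D$ be a string link diagram. Its group $G(D)$ is generated by the arcs, with a \emph{Wirtinger relation} $b=a^y$ for each head labelled $y$ leading from $a$ to $b$. For a classical diagram, this is the fundamental group of the complement.

We denote the first arc of the $i$th strand by $\alpha_i$. These arcs normally generate $G(D)$, so Section~\ref{sec:alg} applies. The natural map $F_n\to G(D)$ sends $J(F_n)$ into $J(G(D))$ and $J_i(F_n)$ into $J_i(G(D))$.

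Let $\omega_i$ be the word formed by all the labels along the $i$th strand, and let $f_i$ be the sum of the signs of the arrows with both ends on this strand. The \emph{preferred longitude} is
\[
\ell_i=\alpha_i^{-f_i}\omega_i\in G(D),
\]
and the last arc of the strand equals $\alpha_i^{\ell_i}$. By Lemma~\ref{lem:lcs}(d), we can choose $\lambda_i\in F_n$ representing $\ell_i$ modulo $\Gamma_{kn+1}G(D)$. Abelianizing shows that $\lambda_i$ has exponent sum zero in $\alpha_i$.

\begin{defi}[\cite{HL,ABMW}]
For $I=j_1\cdots j_l\,i$ with $l\le kn$, the \emph{Milnor invariant} $\mu_D(I)$ is the coefficient of $X_{j_1}\cdots X_{j_l}$ in $E(\lambda_i)$.
\end{defi}

This covers all sequences with $r(I)\le k$. Note that $r(I)\le k$ exactly when $X_{j_1}\cdots X_{j_l}$ is $i$-admissible.

\subsection{Colourings and the $k$-reduced free action}

Let $Q$ be a group. A \emph{$Q$-colouring} of a diagram assigns elements of $Q$ to the arcs so that the Wirtinger relations hold. Each move is supported in a few small intervals, or in one circle. A $Q$-colouring of a concordance is a $Q$-colouring of each of its diagrams, such that consecutive colourings agree outside the support of the move. In particular, the colours at the ends of the strands never change. A single string link diagram counts as a concordance with no move.

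\begin{lem}\label{lem:colour}
Let $Q$ be nilpotent and let $g_1,\dots,g_n\in Q$. Every welded concordance has exactly one $Q$-colouring in which the first arc of the $i$th strand has colour $g_i$ for all $i$.
\end{lem}

\begin{proof}
We use induction on the nilpotency class, the case of the trivial group being clear. Let $Z$ be the centre of $Q$, and let $c$ be the unique $Q/Z$-colouring with initial colours $g_iZ$. We must show that $c$ has exactly one lift with initial colours $g_i$.

Regard each colour $c(a)$ as a subset of $Q$, and note that $Q/Z$ acts on $Q$ by conjugation. Over each arc $a$ of a diagram of the concordance, take the trivial covering with fibre $c(a)$. At a head labelled $y$ leading from $a$ to $b$, glue these coverings by the bijection
\[
c(a)\longrightarrow c(b),\qquad x\longmapsto x^{c(y)}.
\]
The sections of the resulting covering are exactly the $Q$-colourings of this diagram that lift $c$.

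The coverings of two consecutive diagrams agree outside the support of the move. For a welded move, the transport across each interval of the support is also the same before and after:
\begin{itemize}
\item for (R1), because the elements of one coset of $Z$ commute with each other;
\item for (R2), because $c(y\ov y)=1$;
\item for (R3), because $c(b^\e)=c(\ov y\,a^\e y)$.
\end{itemize}
For a birth, death or saddle, the trace is a product outside a disc which meets no head and carries a single colour, and we take the trivial covering over that disc. In this way the coverings assemble into a covering of the whole trace, whose sections are the lifts of $c$. Each component of the trace is simply connected and contains one strand, so there is exactly one section through $g_1,\dots,g_n$.
\end{proof}

For a string link diagram $D$, let $c_D\colon G(D)\to\Rk F_n$ be the colouring with $c_D(\alpha_i)=\alpha_i$. It kills $J(G(D))$, so it induces a left inverse of the natural map $\Rk F_n\to\Rk G(D)$. That map is onto by Lemma~\ref{lem:lcs}(c) and (d). Hence $c_D$ identifies $\Rk G(D)$ with $\Rk F_n$, and $c_D(\ell_i)=\lambda_i$.

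\begin{defi}
The \emph{$k$-reduced free action} of $D$ is the endomorphism $\varphi^{(k)}_D$ of $\Rk F_n$ given by $\alpha_i\mapsto\alpha_i^{\lambda_i}$. In other words, $\varphi^{(k)}_D(\alpha_i)$ is the colour that $c_D$ gives to the last arc of the $i$th strand.
\end{defi}

This is well defined, since the corresponding endomorphism of $F_n$ preserves each $N_j$. It is onto by Lemma~\ref{lem:lcs}(d), hence bijective, as finitely generated nilpotent groups are Hopfian. So $\varphi^{(k)}_D$ belongs to the group $\Aut_c(\Rk F_n)$ of automorphisms sending each $\alpha_i$ to a conjugate.

\subsection{The algebraic characterization}

The next statement contains the equivalence (1)$\Leftrightarrow$(2) of the Main Theorem.

\begin{theo}\label{th:12}
Let $D$ and $D'$ be string link diagrams, with longitude words $\lambda_i$ and $\lambda'_i$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
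\item $\mu_D(I)=\mu_{D'}(I)$ whenever $r(I)\le k$;
\item $\lambda_i\equiv\lambda'_i$ modulo $J_i(F_n)$ for all $i$;
\item $\varphi^{(k)}_D=\varphi^{(k)}_{D'}$.
\end{enumerate}
\end{theo}

\begin{proof}
Condition (i) says that $E(\lambda_i)\equiv E(\lambda'_i)$ modulo $\mathfrak a_i$ for all $i$. So (i), (ii) and (iii) are conditions (c), (a) and (b) of Proposition~\ref{prop:alg}, applied to the elements $g=\lambda_i\ov{\lambda'_i}$.
\end{proof}

\section{Sorting up to self $w_k$-concordance}\label{sec:sort}

\subsection{Surgery along $w$-trees}

A \emph{commutator word} of degree $1$ is a letter $t^{\pm1}$. A commutator word of degree $m+m'$ is a word $[u,u']$, where $u$ and $u'$ are commutator words of degrees $m$ and $m'$. The inverse of a commutator word is again one, since $\ov{[u,u']}=[\ov{u'},\ov u]$ letter by letter.

A $w$-tree of degree $m$ is a rooted binary tree, possibly with twists on its edges, whose root $p$ and leaves $t_1,\dots,t_m$ are points of the diagram. Surgery along it is defined in \cite[\S5]{MY} by expanding the tree into arrows; see also \cite[\S\S3.1--3.2]{AMY}. On the Gauss diagram, it inserts at $p$ a block spelling a commutator word of degree $m$ in $t_1,\dots,t_m$, where each letter $t_s^{\pm1}$ contributes an arrow with tail next to $t_s$. The shape of the tree gives the bracketing and the twists give the inversions, so every such word occurs.

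\begin{defi}
A \emph{self $w_k$-move} on a string link diagram inserts or deletes a block as above, with $m\ge k$ and with $p,t_1,\dots,t_m$ all on the same strand. Together with welded equivalence, these moves generate the \emph{self $w_k$-equivalence}. Together with welded concordance, they generate the \emph{self $w_k$-concordance}.
\end{defi}

\subsection{Appending a word}

Let $a$ be an arc of a string link diagram $D$, and let $u$ be a word in the arcs of $D$. To \emph{insert $u$ after $a$} is to add one arrow for each letter of $u$, so that the new heads form a block spelling $u$ at the end of $a$, beyond all the old and new tails. The part of $a$ preceding the block keeps the name $a$, so no label changes. We need two cases.
\begin{itemize}
\item Inserting $u\ov u$ after $a$ creates a \emph{finger} on $a$. This is a sequence of (R2) moves. The arc between $u$ and $\ov u$ is the \emph{tip} of the finger, and equals $a^u$ in the group.
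\item Inserting $u$ after the last arc of the $i$th strand \emph{appends} $u$ to this strand. The result is denoted by $D*_iu$.
\end{itemize}
In both cases the new relations merely express the new arcs in terms of the old ones. We therefore identify the group of the new diagram with $G(D)$.

\begin{lem}\label{lem:rewrite}
If $u$ and $u'$ represent the same element of $G(D)$, then $D*_iu$ and $D*_iu'$ are welded equivalent.
\end{lem}

\begin{proof}
One passes from $u$ to $u'$ by inserting or deleting subwords $y\ov y$, and by substitutions $b^\e\leftrightarrow\ov y\,a^\e y$ given by the Wirtinger relations of $D$. The former are (R2) moves. The latter are (R3) moves, because the head giving the relation belongs to $D$ and not to the appended block.
\end{proof}

\begin{lem}\label{lem:append}
If $u$ represents an element of $J_i(G(D))$, then $D*_iu$ is self $w_k$-equivalent to $D$.
\end{lem}

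\begin{proof}
We have $D*_i(uu')=(D*_iu)*_iu'$, and $D*_i(\ov uu)$ is welded equivalent to $D$. By Lemma~\ref{lem:rewrite}, it is thus enough to treat, for every $D$, the elements of a generating set of $J_i(G(D))$. By Lemma~\ref{lem:lcs}(a), we may suppose that $u$ represents a linear commutator either of $k$ $i$-meridians, or of $k+1$ $j$-meridians for some $j\ne i$.

Every meridian is the tip of a finger on the first arc of the corresponding strand. Adding fingers changes the welded class of neither $D$ nor $D*_iu$. So we may suppose that the entries of the commutator are arcs of that strand and, by Lemma~\ref{lem:rewrite}, that $u$ is the commutator word itself.

If $u=[a_1,\dots,a_k]$ with all $a_s$ on the $i$th strand, then appending $u$ is a self $w_k$-move.

Otherwise $u=[a,z]$ with $z=[a_1,\dots,a_k]$, where $a$ and all $a_s$ are on the $j$th strand. Let $D'$ be $D$ with a finger $z\ov z$ on $a$, and let $b$ be its tip. In the group we have $b=a^z$, so $u=a\ov b$. By Lemma~\ref{lem:rewrite}, $D*_iu$ is welded equivalent to $D'*_i(a\ov b)$. In this diagram, delete the two blocks $z$ and $\ov z$ of the finger by self $w_k$-moves on the $j$th strand. The arc $b$ merges with $a$, and we are left with $D*_i(a\ov a)$, which is welded equivalent to $D$.
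\end{proof}

\subsection{The diagrammatic characterization}

The following result, together with Theorem~\ref{th:12}, completes the proof of the Main Theorem.

\begin{theo}\label{th:23}
Two string link diagrams are self $w_k$-concordant if and only if they satisfy the equivalent conditions of Theorem~\ref{th:12}.
\end{theo}

Let $\mathbf 1$ be the diagram without arrows. For words $v_1,\dots,v_n$ in $\alpha_1,\dots,\alpha_n$, define the \emph{sorted} diagram
\[
S(v_1,\dots,v_n)=\mathbf 1*_1v_1\cdots*_nv_n .
\]
Its $i$th strand carries some tails, followed by a single block spelling $v_i$.

\begin{prop}\label{prop:sort}
Let $D$ be a string link diagram. Suppose that, for each $i$, the word $v_i$ represents $\ell_i$ modulo $J_i(G(D))$. Then $D$ is self $w_k$-concordant to $S(v_1,\dots,v_n)$.
\end{prop}

\begin{proof}
The word $u_i=\ov\omega_i\,\alpha_i^{f_i}v_i$ represents $\ov\ell_iv_i\in J_i(G(D))$. By Lemma~\ref{lem:append}, $D$ is self $w_k$-equivalent to
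\[
D^+=D*_1u_1\cdots*_nu_n .
\]
The labels along the $i$th strand of $D^+$ read $\omega_i\,\ov\omega_i\,\alpha_i^{f_i}v_i$. We now give a welded concordance from $D^+$ to $S(v_1,\dots,v_n)$.

Let $b$ be an arc of $D$ other than $\alpha_1,\dots,\alpha_n$. In $D^+$, perform a saddle at two points of $b$ enclosing all the tails on $b$. This splits off a circle which carries these tails and no head, and we transfer the name $b$ to this circle. Do this for every such $b$.

All the tails remaining on the strands are now on the first arcs. So the heads of the $i$th strand form a single block, which still spells $\omega_i\,\ov\omega_i\,\alpha_i^{f_i}v_i$. Cancel $\omega_i\ov\omega_i$ by (R2) moves, from the middle outwards, and then remove $\alpha_i^{f_i}$ by (R1) moves. Only the words $v_i$ remain, and they involve only first arcs. Hence the circles no longer carry any tail, and we remove them by deaths.

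We have reached $S(v_1,\dots,v_n)$. Each circle was split off by one saddle and capped by one death, so the trace consists of $n$ discs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:23}]
Suppose that $D$ and $D'$ satisfy condition (ii) of Theorem~\ref{th:12}. By Lemma~\ref{lem:lcs}(c), the word $\lambda_i$ then represents the $i$th preferred longitude of $D$ modulo $J_i(G(D))$, and also that of $D'$ modulo $J_i(G(D'))$. By Proposition~\ref{prop:sort}, both diagrams are self $w_k$-concordant to $S(\lambda_1,\dots,\lambda_n)$.

Conversely, we check that the colours of the last arcs, and hence $\varphi^{(k)}$, are invariant. Given a welded concordance from $D$ to $D'$, Lemma~\ref{lem:colour} provides an $\Rk F_n$-colouring of it with initial colours $\alpha_i$. This colouring restricts to $c_D$ and $c_{D'}$, which therefore agree on the last arcs.

Now let $D'$ be obtained from $D$ by a self $w_k$-move inserting a block on the $i$th strand. The colours that $c_D$ gives to this strand lie in $N_i\subset\Rk F_n$. So the word spelled by the block evaluates to an element of $\Gamma_kN_i$, which commutes with $N_i$ in $\Rk F_n$. The colour leaving the block is thus the colour entering it, and $c_D$ extends to a colouring of $D'$. By uniqueness this colouring is $c_{D'}$, and again the last arcs keep their colours.
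\end{proof}

\begin{rem}
Replace $J_i(G(D))$ by $\Gamma_qG(D)$, and allow all $w$-trees of degree at least $q$. Then only the first case of Lemma~\ref{lem:append} is needed, with arcs on arbitrary strands. The proof of Proposition~\ref{prop:sort} now gives Colombari's theorem \cite{Colombari} that every welded string link is $w_q$-concordant to a sorted one.
\end{rem}

\subsection{The Artin-like isomorphism}

We end by recovering the group isomorphism of \cite[\S3.4]{AMY}.

\begin{cor}
The map $L\mapsto\varphi^{(k)}_L$ induces an isomorphism from the monoid of $n$-component welded string links up to self $w_k$-concordance onto $\Aut_c(\Rk F_n)$.
\end{cor}

\begin{proof}
The map is well defined and injective by Theorem~\ref{th:23}. It is onto because $S(v_1,\dots,v_n)$ acts by $\alpha_i\mapsto\alpha_i^{v_i}$. Finally, the stacked diagram $DD'$ is coloured by $c_D$ on $D$ and by $\varphi^{(k)}_D\circ c_{D'}$ on $D'$, so that $\varphi^{(k)}_{DD'}=\varphi^{(k)}_D\circ\varphi^{(k)}_{D'}$.
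\end{proof}

\end{document}
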